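# A short proof of the capacity theorem for secure list decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** In secure list decoding, the receiver's list must contain the message, the message must remain uncertain to the receiver, and the sender must be unable to make two messages likely to be listed. Hayashi determined the capacity region for the rates of the message, the list and the equivocation. We give a short, self-contained proof of this theorem for a finite input alphabet and an arbitrary output space. The code comes from a single greedy selection, which runs the arguments of Feinstein and Gilbert at the same time. It needs no random codebook, expurgation, large deviation estimate or concatenation. The converse uses Fano's inequality and the chain rule. The same construction also gives Hayashi's results on Rényi equivocation, continuous inputs and bit-string commitment.

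## I. Introduction

List decoding goes back to Elias [2] and Wozencraft [3], and its capacity was studied by Ahlswede [4], among others. In a separate line of work, Winter, Nascimento and Imai [5] found the best rate of bit-string commitment over a discrete memoryless channel. Hayashi [1] connected the two subjects. In his model, Alice sends a codeword and Bob forms a list. Later Alice announces her message, and Bob accepts it if it is on the list. There are three requirements.

- **(a)** The transmitted message is listed.
- **(b)** Bob has a prescribed equivocation about the message.
- **(c)** No channel input makes two messages likely to be listed.

The main theorem of [1] is a single-letter formula for the capacity region of deterministic codes. Its direct part rests on nine lemmas and has three sources of complexity.

- **(P1)** The codebook is random. List error, minimum distance and equivocation are estimated separately on average, and the code is then expurgated. The distance estimate requires the analysis of a Legendre transform.
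- **(P2)** The test that enforces (c) is derived from information projections, with separate cases for unequal supports and infinite outputs.
- **(P3)** The time-sharing variable is added afterwards by concatenating codes.

We replace this with two short lemmas. For (P1), we choose codewords one at a time and call an output *full* once its list has reached the permitted size. Each new codeword is taken far from the earlier ones and unlikely to produce a full output. A distance of order $n^{2/3}$ is enough, so the crudest bound on a Hamming ball suffices. For (P2), one nearest-point projection in $L^2$ covers all output spaces. Problem (P3) disappears because the greedy selection accepts any input distribution. The equivocation needs no averaging, since it is controlled by the empirical distribution of each codeword.

Section II reviews earlier work, and Sections III and IV fix the definitions. Section V states the main theorem, and Sections VI and VII state its extensions. The main theorem is proved in Sections VIII and IX, and the extensions in Sections X and XI.

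## II. Review of existing results

Theorems 1–4 below are due to Hayashi [1], apart from small strengthenings noted where they occur. Our contribution is the proof, which uses no result of [1]. An earlier paper [8] treats the region without the equivocation rate, under extra assumptions. Hayashi and Warsi [9] extend the commitment result to classical-quantum channels, with an encoder built as in [1]. Colomer, Deppe, Boche and Winter [10] obtain Gaussian commitment from deterministic identification codes. We know of no proof of the three-rate region other than that of [1].

Several of our ingredients are borrowed.

- Obtaining binding from a minimum distance and a statistical test is the idea of [5]. The additive form of the test is from [1].
- The greedy lemma combines Feinstein's maximal code argument [6], adapted to lists, with Gilbert's packing argument [7]. Sequential selection under a distance constraint also appears in [11] for transmission and in [12] for identification.
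- The converse keeps the auxiliary variable $(j,Y^{j-1})$ of [1]. As in [5], it recovers the message from the channel input.
- Section XI uses the truncated second moment method of channel resolvability [14], [15], and a bound on mutual information of the kind given in [16].

## III. Problem setting

### A. Channel

Logarithms have base 2. The input alphabet $\mathcal X$ is finite, and $\{W_x\}_{x\in\mathcal X}$ are distributions on an arbitrary measurable space $\mathcal Y$. We take densities $w_x$ with respect to the finite measure $\mu=\sum_xW_x$, so that $0\le w_x\le1$. Expectation under $W_x$ is written $\mathbb E_x$.

For a distribution $P$ on $\mathcal X$, put $W_P=\sum_xP(x)W_x$, with density $w_P$. For a word $a\in\mathcal X^n$, put $W_a=W_{a_1}\times\cdots\times W_{a_n}$, with density $w_a$. Hamming distance is written $d_H$. We keep the label that [1] gives to the non-redundancy condition.

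**(W2)** No $W_x$ is a convex combination of $\{W_{x'}\}_{x'\ne x}$.

### B. Codes

Let $1\le\mathsf L<\mathsf M$. A code of length $n$ has an encoder $\phi:\{1,\dots,\mathsf M\}\to\mathcal X^n$ and measurable sets $\mathcal D_1,\dots,\mathcal D_{\mathsf M}\subset\mathcal Y^n$, such that each output lies in at most $\mathsf L$ of the sets. On receiving $y$, Bob lists those $m$ with $y\in\mathcal D_m$. For a stochastic encoder, $\phi(m)$ is a distribution on $\mathcal X^n$ and $W_{\phi(m)}$ is the corresponding mixture.

The error probability and the binding parameters for honest and dishonest Alice are

$$
\begin{aligned}
\epsilon_A&=\max_m\big(1-W_{\phi(m)}(\mathcal D_m)\big),\\
\delta_C&=\max_{m\ne m'}W_{\phi(m)}(\mathcal D_{m'}),\\
\delta_D&=\max_{z\in\mathcal X^n}\max_{m\ne m'}\min\{W_z(\mathcal D_m),W_z(\mathcal D_{m'})\}.
\end{aligned}
$$

The message $M$ is uniform. Let $D_\alpha$ be the Rényi divergence of order $\alpha$, and let $D_1=D$ be the Kullback–Leibler divergence. The equivocations of order $1$ and of order $\alpha>1$ are

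$$
\begin{aligned}
E_1&=H(M|Y^n)=\log\mathsf M-\min_Q\frac1{\mathsf M}\sum_mD(W_{\phi(m)}\|Q),\\
E_\alpha&=\log\mathsf M-\min_Q\frac1{\alpha-1}\log\frac1{\mathsf M}\sum_m2^{(\alpha-1)D_\alpha(W_{\phi(m)}\|Q)}.
\end{aligned}
$$

Hence, for every $\alpha\ge1$ and every distribution $Q$ on $\mathcal Y^n$,

$$
E_\alpha\ge\log\mathsf M-\max_mD_\alpha(W_{\phi(m)}\|Q).\tag{1}
$$

A sequence of codes is *strongly secure* if $\epsilon_A,\delta_D\to0$, and *weakly secure* if $\epsilon_A,\delta_C\to0$. It achieves a nonnegative triple $(R_1,R_2,R_3)$ at order $\alpha$ if

$$
\tfrac1n\log\mathsf M\to R_1,\qquad \tfrac1n\log\mathsf L\to R_2,\qquad \liminf\tfrac1nE_\alpha\ge R_3 .
$$

The achievable sets are written $\mathcal R^{L,\alpha}_{(s,d)}$, $\mathcal R^{L,\alpha}_{(w,d)}$ and $\mathcal R^{L,\alpha}_{(s,s)}$. The first subscript means strong or weak, and the second means deterministic or stochastic. We omit $\alpha$ when it equals $1$.

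For a deterministic code with $\epsilon_A+\delta_D<1$, taking $z=\phi(m)$ shows that $\delta_C\le\delta_D$. Therefore

$$
\mathcal R^{L,\alpha}_{(s,d)}\subset\mathcal R^{L,\alpha}_{(w,d)}.\tag{2}
$$

## IV. Information quantities and regions

For a distribution $P$ on $\mathcal X$, let $H(P)$ be its entropy. Let $I(P)=I_1(P)=\sum_xP(x)D(W_x\|W_P)$ be the mutual information. For $\alpha>1$, Sibson's information is

$$
I_\alpha(P)=\min_Q\frac1{\alpha-1}\log\sum_xP(x)2^{(\alpha-1)D_\alpha(W_x\|Q)}.\tag{3}
$$

It is finite, as the choice $Q=\mu/|\mathcal X|$ shows. The minimum is attained by the density proportional to $(\sum_xP(x)w_x^\alpha)^{1/\alpha}$ [13].

Now let $P$ be a distribution on $\mathcal U\times\mathcal X$, with $\mathcal U$ finite and with conditional distributions $P_u$. Put

$$
h=H(X|U)=\sum_uP_U(u)H(P_u),\qquad i_\alpha=\sum_uP_U(u)I_\alpha(P_u),\qquad i=i_1=I(X;Y|U).
$$

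Each of the following regions consists of the positive triples that satisfy, for some such $P$,

$$
0<R_1-R_2<i,\qquad R_1<h,\tag{4}
$$

together with one more inequality:

$$
\mathcal C:\ R_3\le R_1-i,\qquad\quad \mathcal C^s:\ R_3\le h-i,\qquad\quad \mathcal C_\alpha:\ R_3<R_1-i_\alpha .
$$

The *relaxed inequalities* of a region are obtained by replacing every $<$ with $\le$, including in the positivity conditions. Let $\Gamma$ be the set of all pairs $(h,i)$.

**Lemma 1.** The set $\Gamma$ is compact and convex. If $\mathcal C\neq\emptyset$, a triple that satisfies the relaxed inequalities of $\mathcal C$ for some $(h,i)\in\Gamma$ lies in $\overline{\mathcal C}$. The same holds for $\mathcal C^s$.

*Proof.* The function

$$I(P)=\sum_xP(x)\int w_x\log w_x\,d\mu-\int w_P\log w_P\,d\mu$$

is continuous by bounded convergence. Thus $\Gamma$ is the convex hull of the compact set $\{(H(P),I(P))\}\subset\mathbb R^2$.

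Next, fix a point of $\mathcal C$ and its pair $(h,i)$. It also satisfies the inequalities of $\mathcal C^s$. All the inequalities are linear in $(R_1,R_2,R_3,h,i)$. Mixing a solution of the relaxed inequalities with the fixed solution, with any positive weight on the latter, therefore gives a solution of the original ones. Let the weight tend to $0$. ∎

The region $\mathcal C$ is nonempty exactly when some pair has $0<i<h$. The uniform input gives such a pair unless the $W_x$ are all equal or pairwise singular. The statements of [1] must also be read with this exclusion. For a noiseless channel $\mathcal C$ is empty, although every $(R_1,R_2,0)$ with $R_2<R_1\le\log|\mathcal X|$ is trivially achievable.

## V. Results for discrete input

### A. Statements of results

**Theorem 1 (converse).** For any channel, each triple in $\mathcal R^L_{(w,d)}$ satisfies the relaxed inequalities of $\mathcal C$ for some $(h,i)\in\Gamma$. Each triple in $\mathcal R^L_{(s,s)}$ satisfies those of $\mathcal C^s$. Hence, if $\mathcal C\ne\emptyset$,

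$$
\mathcal R^L_{(s,d)}\subset\mathcal R^L_{(w,d)}\subset\overline{\mathcal C},\qquad \mathcal R^L_{(s,s)}\subset\overline{\mathcal C^s}.
$$

**Theorem 2 (direct part).** Assume (W2), and let $\alpha\ge1$. If a nonnegative triple satisfies (4) and $R_3\le R_1-i_\alpha$ for some $P$ on $\mathcal U\times\mathcal X$, then it belongs to $\mathcal R^{L,\alpha}_{(s,d)}$.

Theorem 1 is Theorem 2 of [1], and the case $|\mathcal U|=1$ of Theorem 2 is Theorem 3 of [1]. Together with (2), they give the capacity theorem, Corollary 1 of [1], at once.

**Corollary 1.** Assume (W2) and $\mathcal C\ne\emptyset$. Then, for every $\alpha>1$,

$$
\overline{\mathcal R^L_{(s,d)}}=\overline{\mathcal R^L_{(w,d)}}=\overline{\mathcal C},
\qquad
\mathcal C_\alpha\subset\mathcal R^{L,\alpha}_{(s,d)}\subset\mathcal R^{L,\alpha}_{(w,d)}.
$$

### B. Outline of the direct part

The greedy selection can fail in only two ways. The Hamming balls around earlier codewords might use up the typical words, and $R_1<h$ prevents this. The full outputs might become likely, and $R_1-R_2<i$ prevents this. Once the code is complete, its minimum distance gives binding, and the typicality of its codewords gives equivocation rate at least $R_1-i_\alpha$.

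## VI. Results for continuous input

Suppose that $\mathcal X$ lies in a metric space $(\tilde{\mathcal X},d)$, and that $W_z$ is defined for all $z\in\tilde{\mathcal X}$. Honest Alice uses $\mathcal X$, while dishonest Alice may use all of $\tilde{\mathcal X}$. Define $\delta_{D'}$ like $\delta_D$, but with the supremum over $z\in\tilde{\mathcal X}^n$. A sequence with $\epsilon_A,\delta_{D'}\to0$ is *ultimately secure*, which we indicate by the first subscript $u$.

**(W3)** There are a number $t>0$ and functions $\{\xi_z\}_{z\in\tilde{\mathcal X}}$ on $\mathcal Y$ such that $\mathbb E_z\xi_z=0$, $\ \sigma^2:=\sup_z\mathbb E_z\xi_z^2<\infty$, and, for every $\rho>0$,

$$
\theta(\rho):=\sup\big\{\mathbb E_z2^{t(\xi_x-\xi_z)}:\ x\in\mathcal X,\ z\in\tilde{\mathcal X},\ d(x,z)\ge\rho\big\}<1 .
$$

**Theorem 3.** With (W3) in place of (W2), the triples of Theorem 2 belong to $\mathcal R^{L,\alpha}_{(u,d)}$.

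This contains Theorem 4 of [1], which also assumes (W2) and requires (W3) for all $t\in(0,1/2)$. Ultimate security implies strong security, so Theorem 1 yields the following.

**Corollary 2.** Assume (W3) and $\mathcal C\ne\emptyset$. Then $\overline{\mathcal R^L_{(u,d)}}=\overline{\mathcal C}$, $\ \mathcal R^L_{(u,s)}\subset\overline{\mathcal C^s}$, and $\mathcal C_\alpha\subset\mathcal R^{L,\alpha}_{(u,d)}$.

## VII. Application to bit-string commitment

Partition the messages of a code into $\mathsf K$ blocks of equal size. To commit to $k$, Alice sends a uniformly chosen message from block $k$. Let $V_k$ be the resulting output distribution, and put

$$\delta_E=\max_{k,k'}\tfrac12\|V_k-V_{k'}\|_1 .$$

The regions $\mathcal R^B_G$ are defined like $\mathcal R^L_G$, with the equivocation condition replaced by $\frac1n\log\mathsf K\to R_3$ and $\delta_E\to0$. The next result is Theorem 6 of [1].

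**Theorem 4.** Let $\mathcal C\ne\emptyset$. Then $\overline{\mathcal R^B_G}=\overline{\mathcal C}$ for $G=(s,d),(w,d)$ under (W2), and for $G=(u,d)$ under (W3). For $G=(s,s),(u,s)$, we have $\mathcal R^B_G\subset\overline{\mathcal C^s}$.

By Lemma 1, $(h,h-i,h-i)\in\overline{\mathcal C}$ for every $(h,i)\in\Gamma$. The optimal commitment rate is therefore $\max_\Gamma(h-i)=\max_PH(X|Y)_P$.

## VIII. Proof of the converse theorem

Consider a sequence of codes that achieves $(R_1,R_2,R_3)$ at order $1$. Let $X^n$ and $Y^n$ be the channel input and output.

**Step 1: Single-letterization.** Let $P_j$ be the conditional distribution of $X_j$ given $Y^{j-1}$, and put

$$
(h_n,i_n)=\frac1n\sum_{j=1}^n\mathbb E\big[(H(P_j),I(P_j))\big].
$$

This point lies in $\Gamma$, because $\Gamma$ is compact and convex. The channel is memoryless, so $(X^n,Y^{j-1})-X_j-Y_j$ and $X_j-X^{j-1}-Y^{j-1}$ are Markov chains. The chain rule gives

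$$
I(X^n;Y^n)=\sum_jI(X_j;Y_j|Y^{j-1})=ni_n,\qquad
H(X^n)\le\sum_jH(X_j|Y^{j-1})=nh_n.\tag{5}
$$

Pass to a subsequence on which $(h_n,i_n)\to(h,i)\in\Gamma$ and $E_1/n\to e$. Conditioning on whether $M$ is listed gives Fano's inequality for lists,

$$E_1\le1+\log\mathsf L+\epsilon_A\log\mathsf M .$$

Hence

$$
R_3\le e\le R_2\le R_1.\tag{6}
$$

**Step 2: Weakly secure deterministic codes.** Two messages with the same codeword would force $\delta_C\ge1-\epsilon_A$. So $\phi$ is injective for large $n$, and

$$\log\mathsf M=H(X^n),\qquad E_1=\log\mathsf M-I(X^n;Y^n).$$

By (5), $R_1\le h$ and $e=R_1-i$. With (6), these are the relaxed inequalities of $\mathcal C$.

**Step 3: Strongly secure stochastic codes.** Let $\hat m(z)$ maximize $W_z(\mathcal D_m)$ over $m$. Every other $m$ has $W_z(\mathcal D_m)\le\delta_D$, so

$$
1-\epsilon_A\le\mathbb E\,W_{X^n}(\mathcal D_M)\le\Pr[\hat m(X^n)=M]+\delta_D .
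$$

Fano's inequality now gives $H(M|X^n)=o(n)$. Moreover,

$$
\begin{aligned}
\log\mathsf M&\le H(X^n)+H(M|X^n),\\
\log\mathsf M-E_1&\le I(X^n;Y^n),\\
E_1&\le H(X^n|Y^n)+H(M|X^n).
\end{aligned}
$$

By (5), these imply $R_1\le h$, $\ R_1-e\le i$ and $e\le h-i$. With (6), they give the relaxed inequalities of $\mathcal C^s$.

The inclusions in Theorem 1 now follow from (2) and Lemma 1. ∎

## IX. Proof of the direct theorem

Throughout, $r=\lceil n^{2/3}\rceil$. Thus $n/r^2\to0$ and $r\log n=o(n)$.

### A. A test for each word

**Lemma 2.** Under (W2), there are sets $S_a\subset\mathcal Y^n$, for $a\in\mathcal X^n$, and numbers $\eta_n\to0$ such that

$$
W_a(S_a)\ge1-\eta_n,\qquad W_z(S_a)\le\eta_n\quad\text{whenever } d_H(z,a)\ge r.\tag{7}
$$

*Proof.* In $L^2(\mu)$, let $p_x$ be the point nearest to $w_x$ in the convex hull of $\{w_{x'}\}_{x'\ne x}$. The function $g_x=w_x-p_x$ is bounded, and it is nonzero by (W2). For $x'\ne x$, the nearest-point property gives $\langle g_x,w_{x'}-p_x\rangle\le0$. Equivalently, $\langle g_x,w_{x'}-w_x\rangle\le-\|g_x\|^2$. So the functions $\xi_x=(g_x-\mathbb E_xg_x)/\|g_x\|^2$ are bounded by some constant $b$ and satisfy

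$$
\mathbb E_x\xi_x=0,\qquad \mathbb E_{x'}\xi_x\le-1\quad(x'\ne x).
$$

Put $S_a=\{y:\sum_j\xi_{a_j}(y_j)\ge-r/2\}$. Under $W_z$, the sum has variance at most $nb^2$. Its mean is $0$ if $z=a$, and is at most $-d_H(z,a)$ in general. Chebyshev's inequality gives (7) with $\eta_n=4nb^2/r^2$. ∎

### B. Greedy selection

**Lemma 3.** Let $\Pi$ be a distribution on $\mathcal X^n$, and let $Q=\sum_a\Pi(a)W_a$. Suppose that $\mathcal G\subset\mathcal X^n$ satisfies

$$
\Pi(\mathcal G)-\mathsf M\,(n|\mathcal X|)^{2r}\max_{a\in\mathcal G}\Pi(a)\ge\tfrac12.\tag{8}
$$

Suppose also that each $a\in\mathcal G$ has a set $T_a$ with $W_a(T_a)\ge1-\epsilon$ and $Q(T_a)\le\beta$. Then there is a deterministic code with $\mathsf M$ messages and list size $\mathsf L$ such that:

- its codewords lie in $\mathcal G$ and have pairwise distance greater than $2r$;
- $\mathcal D_m\subset T_{\phi(m)}$ for all $m$;
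- $\epsilon_A\le\epsilon+2\beta\mathsf M/\mathsf L$.

*Proof.* Suppose that $\phi(k)$ and $\mathcal D_k$ have been chosen for $k<m$. Let $F$ be the set of outputs that already lie in $\mathsf L$ of the sets $\mathcal D_k$. Then

$$
\mathsf L\,Q(F)\le\sum_{k<m}Q(\mathcal D_k)\le\mathsf M\beta .
$$

Let $\mathcal G'$ consist of the words of $\mathcal G$ at distance greater than $2r$ from all earlier codewords. A Hamming ball of radius $2r$ has at most $(n|\mathcal X|)^{2r}$ elements, since each is reached from the center by writing one letter in one position, $2r$ times. So (8) gives $\Pi(\mathcal G')\ge1/2$.

Because $\sum_{a\in\mathcal G'}\Pi(a)W_a(F)\le Q(F)$, some $a\in\mathcal G'$ has $W_a(F)\le2\beta\mathsf M/\mathsf L$. Set $\phi(m)=a$ and $\mathcal D_m=T_a\setminus F$. No list exceeds size $\mathsf L$, and $W_a(\mathcal D_m)\ge1-\epsilon-2\beta\mathsf M/\mathsf L$. ∎

### C. Proof of Theorem 2

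Let $\mathsf M$ and $\mathsf L$ be any integer sequences with rates $R_1$ and $R_2$. We may assume that $P_U(u)>0$ for all $u$.

**Step 1: Typical words.** Fix a sequence $u_1,\dots,u_n$ in which each $u$ occurs $nP_U(u)+O(1)$ times. Put $\Pi=\prod_jP_{u_j}$. Its output distribution is $Q=\prod_jW_{P_{u_j}}$, whose density we call $q$.

Let $\mathcal G$ be the set of words $a$ with $\Pi(a)>0$ for which each pair $(u,x)$ occurs among the pairs $(u_j,a_j)$ a number of times within $r$ of $nP(u,x)$. Chebyshev's inequality gives $\Pi(\mathcal G)\to1$. For any real function $\psi$ on the support of $P$, we have, uniformly in $a\in\mathcal G$,

$$
\sum_j\psi(u_j,a_j)=n\sum_{u,x}P(u,x)\psi(u,x)+O(r).\tag{9}
$$

Taking $\psi=\log P_u(x)$ gives $\Pi(a)=2^{-nh+O(r)}$ on $\mathcal G$. Since $R_1<h$, condition (8) holds for large $n$.

**Step 2: Construction of the code.** Under $W_a$, the variable $\log(w_a/q)$ is a sum of $n$ independent terms. Its mean is $ni+O(r)$, by (9) with $\psi=D(W_x\|W_{P_u})$. Its variance is $O(n)$. Indeed, the ratio $\ell=w_x/w_{P_u}$ is at most $1/P_u(x)$, so

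$$\mathbb E_x(\log\ell)^2=\int\ell(\log\ell)^2\,dW_{P_u}<\infty .$$

Chebyshev's inequality therefore gives, for every $\delta>0$,

$$
\max_{a\in\mathcal G}W_a\Big\{\Big|\frac1n\log\frac{w_a}q-i\Big|\ge\delta\Big\}\to0.\tag{10}
$$

Choose $R_4$ with $R_1-R_2<R_4<i$, and put

$$T_a=S_a\cap\{w_a>2^{nR_4}q\}.$$

Then $Q(T_a)\le2^{-nR_4}$. By (7) and (10), $W_a(T_a)\to1$ uniformly on $\mathcal G$. Since $2^{-nR_4}\mathsf M/\mathsf L\to0$, Lemma 3 gives codes with $\epsilon_A\to0$.

**Step 3: Binding.** Let $z\in\mathcal X^n$ and $m\ne m'$. By the triangle inequality, one of the two codewords, say $\phi(m)$, is at distance greater than $r$ from $z$. By (7),

$$W_z(\mathcal D_m)\le W_z(S_{\phi(m)})\le\eta_n .$$

Hence $\delta_D\le\eta_n\to0$.

**Step 4: Equivocation.** For $\alpha>1$, let $Q_u$ attain the minimum in (3) for $P_u$. For $\alpha=1$, let $Q_u=W_{P_u}$. In both cases,

$$\sum_xP_u(x)D_\alpha(W_x\|Q_u)\le I_\alpha(P_u),$$

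by Jensen's inequality in the first case and by definition in the second. The divergence $D_\alpha$ is additive over products. So (9) gives, for every $a\in\mathcal G$,

$$
D_\alpha\Big(W_a\,\Big\|\prod_jQ_{u_j}\Big)=\sum_jD_\alpha(W_{a_j}\|Q_{u_j})\le ni_\alpha+O(r).
$$

By (1), $\liminf E_\alpha/n\ge R_1-i_\alpha\ge R_3$. ∎

This completes the proof of the capacity theorem.

## X. Proof of Theorem 3

Only Lemma 2 has to be replaced. Let $\rho$ be half the minimum distance between distinct points of $\mathcal X$. Let $\pi:\tilde{\mathcal X}\to\mathcal X$ be a nearest-point map, applied to words letter by letter. If $x\in\mathcal X$ and $x\ne\pi(z)$, then

$$2\rho\le d(x,z)+d(z,\pi(z))\le2d(x,z).$$

By (W3), $\mathbb E_z2^{t(\xi_x-\xi_z)}$ is thus at most $\theta(\rho)<1$ when $x\neq\pi(z)$, and it is at most $1$ in every case.

Put $s=n^{3/5}$ and $S_a=\{y:\sum_j\xi_{a_j}(y_j)\ge-s\}$. Chebyshev's inequality gives $W_a(S_a)\ge1-n\sigma^2/s^2$.

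Now let $z\in\tilde{\mathcal X}^n$ satisfy $d_H(\pi(z),a)\ge r$. On $S_a$, either $\sum_j\xi_{z_j}>s$ or $\sum_j(\xi_{a_j}-\xi_{z_j})\ge-2s$. Apply Chebyshev's inequality to the first event and Markov's inequality to the exponential of the second. This gives

$$
W_z(S_a)\le\frac{n\sigma^2}{s^2}+2^{2ts}\theta(\rho)^r\to0 .
$$

So (7) holds for all $z\in\tilde{\mathcal X}^n$, with $d_H(\pi(z),a)$ in place of $d_H(z,a)$. Steps 1, 2 and 4 of Section IX-C are unchanged. Step 3, with distances measured from $\pi(z)$, gives $\delta_{D'}\to0$. ∎

## XI. Proof of Theorem 4

**Step 1: Converse part.** Let $V$ be the average of the $V_k$, and write $v$ and $v_k$ for the densities. Put $A_k=\{v_k>2v\}$. Then

$$V_k(A_k)\le2\big(V_k(A_k)-V(A_k)\big)\le2\delta_E .$$

Since $v_k\le\mathsf Kv$, it follows that $D(V_k\|V)\le1+2\delta_E\log\mathsf K$. The block index $K$ is a uniformly distributed function of $M$, so

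$$
E_1\ge H(K|Y^n)\ge(1-2\delta_E)\log\mathsf K-1 .
$$

Hence $\mathcal R^B_G\subset\mathcal R^L_G$, and Theorem 1 applies.

**Step 2: Direct part.** It suffices to treat triples of $\mathcal C$ with $R_3<R_1-i$, since these are dense in $\mathcal C$. Put $\mathsf K=\lceil2^{nR_3}\rceil$ and $\mathsf J=\lceil2^{n(R_1-R_3)}\rceil$. Take the code of Section IX or X with $\mathsf M=2\mathsf{JK}$.

Let $\gamma=2^{nR'}$, where $i<R'<R_1-R_3$. Truncate the densities by setting

$$\tilde w_m=w_{\phi(m)}\mathbf 1\{w_{\phi(m)}\le\gamma q\},$$

and let $\bar w$ be the average of the $\tilde w_m$. By (10), $\tau_n:=\max_m\|w_{\phi(m)}-\tilde w_m\|_1\to0$.

Let $B$ be a uniformly random set of $\mathsf J$ messages. At each output, $\mathsf J^{-1}\sum_{m\in B}\tilde w_m$ has mean $\bar w$. Its variance is at most

$$\frac1{\mathsf J\mathsf M}\sum_m\tilde w_m^2\le\frac{\gamma q\bar w}{\mathsf J},$$

because sampling without replacement has no larger variance than sampling with replacement. Two applications of the Cauchy–Schwarz inequality give

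$$
\mathbb E\Big\|\frac1{\mathsf J}\sum_{m\in B}w_{\phi(m)}-\bar w\Big\|_1
\le\tau_n+\int\sqrt{\gamma q\bar w/\mathsf J}\;d\mu^n
\le\tau_n+\sqrt{\gamma/\mathsf J}=:\kappa_n\to0 .
$$

In a uniformly random partition of the messages into $2\mathsf K$ blocks of size $\mathsf J$, each block is distributed like $B$. So some partition has average distance at most $\kappa_n$ from $\bar w$, and at least $\mathsf K$ of its blocks have distance at most $2\kappa_n$.

Keep $\mathsf K$ such blocks. The triangle inequality gives $\delta_E\le2\kappa_n$. Deleting half of the messages preserves the rates and does not increase $\epsilon_A$, $\delta_C$, $\delta_D$ or $\delta_{D'}$. ∎

## XII. Conclusion

The direct part of Hayashi's capacity theorem follows from one separating test and one greedy selection. The same code serves every Rényi order. Continuous inputs change only the test, and commitment adds only a partition of the messages. As in [1], we obtain only an inner bound for $\alpha>1$, and for stochastic encoders we do not determine the exact region. The construction is an existence argument and does not give efficient codes.

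## References

[1] M. Hayashi, "Secure list decoding and its application to bit-string commitment," arXiv:2103.11548. Theorem numbers refer to the arXiv version.

[2] P. Elias, "List decoding for noisy channels," *IRE WESCON Convention Record*, 1957.

[3] J. M. Wozencraft, "List decoding," *MIT RLE Quarterly Progress Report*, vol. 48, 1958.

[4] R. Ahlswede, "Channel capacities for list codes," *J. Appl. Probab.*, vol. 10, pp. 824–836, 1973.

[5] A. Winter, A. C. A. Nascimento, and H. Imai, "Commitment capacity of discrete memoryless channels," *Cryptography and Coding*, 2003; arXiv:cs/0304014.

[6] A. Feinstein, "A new basic theorem of information theory," *Trans. IRE Prof. Group Inf. Theory*, vol. 4, pp. 2–22, 1954.

[7] E. N. Gilbert, "A comparison of signalling alphabets," *Bell Syst. Tech. J.*, vol. 31, pp. 504–522, 1952.

[8] M. Hayashi, "Secure list decoding," arXiv:1901.02590.

[9] M. Hayashi and N. A. Warsi, "Commitment capacity of classical-quantum channels," arXiv:2201.06333.

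[10] P. Colomer, C. Deppe, H. Boche, and A. Winter, "Commitment over Gaussian channels with deterministic identification codes," arXiv:2610.12413.

[11] A. Somekh-Baruch, J. Scarlett, and A. Guillén i Fàbregas, "Generalized random Gilbert–Varshamov codes," arXiv:1805.02515.

[12] M. J. Salariseddigh, U. Pereg, H. Boche, and C. Deppe, "Deterministic identification over channels with power constraints," arXiv:2010.04239.

[13] R. Sibson, "Information radius," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, vol. 14, pp. 149–160, 1969.

[14] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, vol. 39, pp. 752–772, 1993.

[15] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, vol. 52, pp. 1562–1575, 2006.

[16] I. Csiszár, "Almost independence and secrecy capacity," *Probl. Inf. Transm.*, vol. 32, pp. 40–47, 1996.
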